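\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\title{A characterization of independent\\ conditional randomization tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when several conditional randomization tests computed from one experiment can be treated as independent. Earlier work gives sufficient conditions based on sequential or nested conditioning. Without any such hypothesis, we find the sharp bound on the joint density of the randomized p-values, and deduce an orthogonality condition that is necessary and sufficient for their independence under every choice of test statistics. The same condition characterizes near independence of the ordinary p-values of permutation tests with fixed group sizes; for unrestricted tests, deciding near independence is coNP-complete. We then prove a converse to the sequential construction: no other construction survives repetition of the experiment in independent strata. Finally, we characterize the optimal exponents in the joint tail bound for dependent tests. The theory is applied to two problems: the choice of control cohorts in stepped-wedge trials, and overlapping tests for spillover effects, where the effective number of independent tests equals the broadcast rate of a directed graph.
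\end{abstract}

\section{Introduction}\label{sec:intro}

Randomization tests derive their validity from the design of an experiment, which makes them attractive when outcomes are hard to model. If a causal hypothesis imputes only some of the potential outcomes, an exact test can often be obtained by conditioning on part of the assignment \citep{athey2018,basse2019}. One experiment usually supports several such \emph{conditional randomization tests} (CRTs), and one would like to use them as separate pieces of evidence. Their p-values $P_1,\dots,P_K$ are called \emph{nearly independent} if
\begin{equation}\label{eq:near}
\PP(P_1\le\alpha_1,\dots,P_K\le\alpha_K)\le\prod_{k=1}^K\alpha_k
\quad\text{for all }\alpha_1,\dots,\alpha_K\in[0,1].
\end{equation}

Several constructions achieve \eqref{eq:near}. The basic one is sequential, with each test conditioning on the data used by its predecessors \citep{brannath2002,rosenbaum2011}. \citet{rosenbaum2017} used products of permutation groups, \citet{zhao2022} developed designs for multiple instruments, and \citet{huang2025} used sequential tests for monotone spillover effects. The most general criterion we know is Theorem~3 of \citet{zhang2025}, which asks for nested conditioning sets and conditionally independent test statistics. All of these are sufficient conditions. Two examples show what they leave open.

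\begin{example}[Control cohorts]\label{ex:swd}
In a stepped-wedge trial, a lagged effect is tested by comparing the cohort that starts treatment at time $t$ with cohorts that are still untreated at the end of the lag. To make the tests sequential, \citet{zhang2025} discard some of the eligible controls. A sufficient condition cannot tell us whether this loss is necessary, or whether a different selection would lose less.
\end{example}

\begin{example}[Overlapping spillover tests]\label{ex:spill}
A test for spillover re-randomizes one group of units and holds some neighbouring groups fixed. If two tests each hold the other's group fixed, neither can come first. The tests may still carry more evidence than any sequential subfamily, and we would like to know how much.
\end{example}

Both examples call for necessary conditions, and for sharp bounds when those conditions fail. In this paper we fix what each test conditions on and what it may look at, and we ask for guarantees that hold for all test statistics. After a review in Section~\ref{sec:review}, Section~\ref{sec:orth} gives a sharp bound for arbitrary CRTs and a necessary and sufficient condition for independence. The theorem of Zhang and Zhao follows in a few lines, with a stronger conclusion. Section~\ref{sec:seq} shows that the sequential construction is necessary in stratified experiments, and Section~\ref{sec:dep} characterizes the optimal exponents for dependent tests. Sections~\ref{sec:swd} and~\ref{sec:spill} answer the questions in the two examples. Some of our ideas come from work on processes without causal order and on index coding, and are credited where they are used.

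\section{Review: Ordinary and randomized p-values}\label{sec:review}

Let the assignment $Z$ have a known, positive distribution $\pi$ on a finite set $\mathcal Z$. The potential outcomes schedule $W$ is independent of $Z$, and we condition on it throughout. Write $[K]=\{1,\dots,K\}$.

\begin{definition}
The $k$th CRT is specified by two functions of $Z$: the \emph{data} $V_k$ that it may use, and a \emph{conditioning statistic} $G_k$ that is a function of $V_k$. A \emph{test statistic} is any real function $T_k=t_k(V_k,W)$. With $Z^*$ an independent copy of $Z$, the \emph{ordinary p-value} is
\[
P_k=\PP(T_k^*\le T_k\mid G_k^*=G_k,\,Z).
\]
Let $P_k^-$ be defined with strict inequality. The \emph{randomized p-value} is $U_k=P_k^-+\xi_k(P_k-P_k^-)$, where $\xi_1,\dots,\xi_K$ are independent uniform variables on $[0,1]$, independent of $Z$.
\end{definition}

As in \citet{zhang2025}, the null hypothesis serves only to make these quantities computable. A CRT with one prescribed statistic is covered by taking $V_k=(G_k,T_k)$. Note that $U_k\le P_k$.

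For a value $v$ of $V_k$, let $q_k(v)=\PP(V_k=v\mid G_k=g)$, where $g$ is the value of $G_k$ determined by $v$. We call the test \emph{balanced} if $q_k$ is a constant $1/m_k$. Permutation tests with fixed group sizes are balanced, and so are tests that re-randomize a fixed set of fair coins. A \emph{contrast} is a function $f$ of $V_k$ with $\EE(f\mid G_k)=0$, and $\cH_k$ denotes the linear space of contrasts. A \emph{conditional e-value} is a function $e\ge0$ of $V_k$ with $\EE(e\mid G_k)\le1$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item Given $Z$, the density of $U_k$ at $u\in(0,1]$ is
\[
e_{k,u}=\frac{1\{P_k^-<u\le P_k\}}{P_k-P_k^-}.
\]
It is a function of $V_k$ with $\EE(e_{k,u}\mid G_k)=1$. Hence $U_k$ is uniform given $G_k$, and $\PP(P_k\le\alpha\mid G_k)\le\alpha$.
\item If an event $A$ is determined by $V_k$ and $\PP(A\mid G_k)\le\alpha$, then the statistic $T_k=1_{A^c}$ has $P_k\le\alpha$ on $A$.
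\end{enumerate}
\end{lemma}

\begin{proof}
Given $G_k$, the intervals $(P_k^-,P_k]$ belonging to the distinct values of $T_k$ partition $(0,1]$, and the length of each is the conditional probability of that value. This proves (i). In (ii), $P_k=\PP(A\mid G_k)$ on $A$.
\end{proof}

\section{Orthogonal conditional randomization tests}\label{sec:orth}

\subsection{A sharp bound for arbitrary tests}

We measure the dependence between the tests by two numbers. The first is
\begin{equation}\label{eq:C}
C=\max\ \EE\prod_{k=1}^K e_k ,
\end{equation}
where each $e_k$ ranges over the conditional e-values of test $k$. Taking $e_k=1$ shows that $C\ge1$. For the second, let $Z'$ be an independent copy of $Z$, let $\pi(V_k)$ and $\pi(G_k)$ be the marginal probabilities of the observed values, and put
\begin{equation}\label{eq:Delta}
\Delta=\EE\prod_{k=1}^K\{1+\kappa_k(Z,Z')\}-1,\qquad
\kappa_k(Z,Z')=\frac{1\{V_k=V_k'\}}{\pi(V_k)}-\frac{1\{G_k=G_k'\}}{\pi(G_k)}.
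\end{equation}
This is a single expectation, computable in $O(K|\mathcal Z|^2)$ operations.

A set $\cD\subseteq[0,1]^K$ is \emph{decreasing} if lowering coordinates never takes a point out of it. The rejection regions of the methods of Fisher, Stouffer, Simes and \v Sid\'ak are decreasing. We write $|\cD|$ for Lebesgue measure, which is the size of the region under independent uniform p-values.

\begin{theorem}\label{thm:bound}
For any CRTs and any statistics, $U=(U_1,\dots,U_K)$ has a density $p$ on $[0,1]^K$ with $p\le C$ and $\int(p-1)^2\le\Delta$. Consequently, for every decreasing Borel set $\cD$,
\begin{equation}\label{eq:D}
\PP\{(P_1,\dots,P_K)\in\cD\}\le\PP(U\in\cD)\le\min\big\{C|\cD|,\ |\cD|+\sqrt{\Delta|\cD|}\big\}.
\end{equation}
The constant $C$ is attained: there are statistics such that
\begin{equation}\label{eq:attain}
\PP(U_k\le\alpha_k\text{ for all }k)=C\prod_k\alpha_k\quad\text{whenever }\alpha_k\le\min_v q_k(v)\text{ for all }k.
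\end{equation}
If all the tests are balanced, the same statistics give $\PP(P_k\le1/m_k\text{ for all }k)=C\prod_k m_k^{-1}$.
\end{theorem}

\begin{proof}
The $U_k$ are independent given $Z$. By Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:density}
p(u)=\EE\prod_k e_{k,u_k}\le C .
\end{equation}

The objective in \eqref{eq:C} is linear and nondecreasing in each $e_k$. So it has a maximizer of the form $e_k=1\{V_k=s_k(G_k)\}/q_k(V_k)$, where $s_k(g)$ is a value of $V_k$ compatible with $g$. Take $T_k=1\{V_k\ne s_k(G_k)\}$. For $\alpha_k\le\min q_k$ we then have $\PP(U_k\le\alpha_k\mid Z)=\alpha_ke_k$, which gives \eqref{eq:attain}. For a balanced test, $1\{P_k\le1/m_k\}=e_k/m_k$, which gives the last claim.

Next let $h_{k,1},h_{k,2},\dots$ be an orthonormal basis of $\cH_k$ in $L^2(\pi)$, and let $h_{k,0}=1$. The two terms of $\kappa_k$ are the kernels of the projections onto the functions of $V_k$ and onto the functions of $G_k$. Hence $\kappa_k(Z,Z')=\sum_{i\ge1}h_{k,i}(Z)h_{k,i}(Z')$, and
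\begin{equation}\label{eq:parseval}
1+\Delta=\sum_a c_a^2,\qquad c_a=\EE\prod_k h_{k,a_k},
\end{equation}
where $a=(a_1,\dots,a_K)$ ranges over all index vectors and $c_0=1$. Define $L_kh(u)=\EE(e_{k,u}h)$. The Cauchy--Schwarz inequality gives $\{L_kh(u)\}^2\le\EE(e_{k,u}h^2)$. Integrating over $u$ shows that $L_k$ is a contraction from $L^2(\pi)$ to $L^2[0,1]$. Since $e_{k,u}-1\in\cH_k$, we can expand \eqref{eq:density} as
\[
p(u)=\sum_a c_a\prod_k L_kh_{k,a_k}(u_k).
\]
A tensor product of contractions is a contraction, so $\int p^2\le\sum_ac_a^2=1+\Delta$, that is, $\int(p-1)^2\le\Delta$. Finally, \eqref{eq:D} follows from $U_k\le P_k$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A necessary and sufficient condition}

\begin{definition}
The CRTs are \emph{orthogonal} if
\begin{equation}\label{eq:orth}
\EE\prod_{k\in J}f_k=0\quad\text{for every nonempty }J\subseteq[K]\text{ and all }f_k\in\cH_k .
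\end{equation}
\end{definition}

In the terminology of \citet{alexits1961}, any choice of one contrast from each test is a multiplicative system.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The CRTs are orthogonal.
\item For all statistics, $U_1,\dots,U_K$ are independent and uniform.
\item For all statistics, $U_1,\dots,U_K$ satisfy \eqref{eq:near}.
\item $C=1$.
\item $\Delta=0$.
\end{enumerate}
They imply the next statement, and are equivalent to it if all the tests are balanced.
\begin{enumerate}[label=(\alph*),start=6]
\item For all statistics, the ordinary p-values satisfy \eqref{eq:near}.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:parseval}, (a) is equivalent to (e). Theorem~\ref{thm:bound} shows that (e) implies (b), and (b) implies both (c) and (f). The attainment claims in Theorem~\ref{thm:bound} show that (c) implies (d), and that (f) implies (d) for balanced tests.

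Suppose (a) fails. Choose an inclusion-minimal $J$ for which \eqref{eq:orth} fails, and change a sign so that $\EE\prod_{k\in J}f_k>0$. For small $\epsilon>0$, take $e_k=1+\epsilon f_k$ for $k\in J$ and $e_k=1$ otherwise. By minimality, $\EE\prod_k e_k=1+\epsilon^{|J|}\EE\prod_{k\in J}f_k>1$, so (d) fails.
\end{proof}

Under (b), the ordinary p-values are coordinatewise at least as large as independent uniform variables. This is stronger than \eqref{eq:near}, and it is what combination methods need. For instance, if $\xi$ is uniform, the pair $(\xi,1-\xi)$ satisfies \eqref{eq:near}, yet \v Sid\'ak's test applied to it is anti-conservative at every level in $(0,1)$.

Theorem~3 of \citet{zhang2025} obtains \eqref{eq:near} under the hypotheses of the next corollary.

\begin{corollary}\label{cor:zz}
Suppose that, for every assignment, the $K$ conditioning sets containing it are pairwise nested. Suppose also that, for every $J\subseteq[K]$, the statistics $(T_k)_{k\in J}$ are independent given $(G_k)_{k\in J}$. Then $U_1,\dots,U_K$ are independent and uniform.
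\end{corollary}

\begin{proof}
Take $V_k=(G_k,T_k)$ and fix $J$. By nesting, each level set $S$ of $(G_k)_{k\in J}$ is a conditioning set of some test $j\in J$. Given $Z\in S$, the contrasts $(f_k)_{k\in J}$ are independent and $f_j$ has mean zero. Thus \eqref{eq:orth} holds.
\end{proof}

Their conditional version follows by restricting $\pi$ to a maximal conditioning set. Finiteness of $\mathcal Z$ is not needed here, provided the partitions are finite. The same proof gives \eqref{eq:orth} for bounded contrasts, and independence follows by expanding $\EE\prod_k(\alpha_k+f_k)$ with $f_k=\PP(U_k\le\alpha_k\mid Z)-\alpha_k$.

One might hope for an equally simple criterion for (f) when the tests are not balanced. There the conservativeness of discrete p-values can hide dependence, and no polynomial-time criterion exists unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{prop:hard}
Given a table of rational probabilities $\pi$ and of the values of $G_k$ and $V_k$, deciding statement (f) is coNP-complete, already for $K=2$. Moreover, (f) does not imply (a) in general.
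\end{proposition}

The proofs of this and all later results are in Appendix~\ref{app}.

\section{Necessity of the sequential construction}\label{sec:seq}

From now on we assume that no test is degenerate, that is, $V_k$ is not a function of $G_k$.

\begin{definition}\label{def:seq}
The CRTs are \emph{sequential} if they can be ordered so that, given $G_k$, each $V_k$ is independent of the data $V_j$ of all earlier tests jointly.

They are \emph{adaptively sequential} if, on an extension of the probability space, there are a filtration $\cF_0\subseteq\dots\subseteq\cF_K$ and a random permutation $\rho$ of $[K]$ with the following properties for each $i$. The index $\rho(i)$ and the value $G_{\rho(i)}$ are $\cF_{i-1}$-measurable. The value $V_{\rho(i)}$ is $\cF_i$-measurable, and its law given $\cF_{i-1}$ is $q_{\rho(i)}$ on the values compatible with $G_{\rho(i)}$.
\end{definition}

For sequential tests, adding all earlier data to the conditioning leaves every p-value unchanged. They are therefore the tests produced by the construction of \citet[Section~3]{zhang2025}, if steps that reveal information without testing are allowed. They are also adaptively sequential, with $\cF_{i-1}=\sigma(V_1,\dots,V_{i-1},G_i)$ after relabelling.

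\begin{proposition}\label{prop:adaptive}
\begin{enumerate}[label=(\roman*)]
\item Adaptively sequential CRTs are orthogonal.
\item Two orthogonal CRTs are adaptively sequential.
\item Let $X_1,X_2,X_3\in\{0,1\}$ be independent fair coins, and put $G_k=(1-X_{k+1})X_{k+2}$ and $V_k=(G_k,X_k)$, with indices modulo $3$. These three CRTs are orthogonal but not adaptively sequential.
\end{enumerate}
\end{proposition}

This proposition translates known facts about processes without causal order. Regard $G_k$ as the input and $V_k$ as the output of a laboratory. Orthogonality then corresponds to the logical consistency condition of \citet{baumeler2016}. Part (ii) adapts the decomposition of classical two-party processes by \citet{oreshkov2012}, and part (iii) uses the process of Ara\'ujo, Feix, Baumeler and Wolf \citep[see][]{baumeler2016}.

These exotic constructions disappear in larger experiments. The \emph{experiment with $n$ strata} consists of independent copies $Z^{(1)},\dots,Z^{(n)}$ of $Z$. Test $k$ conditions on all $n$ values of $G_k$, and its statistic may depend on all $n$ values of $V_k$. The next result needs neither balance nor randomized p-values.

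\begin{theorem}\label{thm:converse}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The CRTs are sequential.
\item They are orthogonal in the experiment with $n$ strata, for every $n$.
\item They are orthogonal in the experiment with $K$ strata.
\item The ordinary p-values satisfy \eqref{eq:near} for every $n$ and all statistics.
\item There is one vector $\alpha\in(0,1)^K$ such that, for infinitely many $n$, the ordinary p-values satisfy the inequality in \eqref{eq:near} at $\alpha$ for all statistics.
\end{enumerate}
For $K\ge2$, the number of strata in (c) cannot be reduced in general.
\end{theorem}

Thus, if the tests are not sequential, then \eqref{eq:near} fails for suitable statistics at any prescribed levels in $(0,1)$, once there are enough strata. This can happen even when the hypotheses of Corollary~\ref{cor:zz} hold in each stratum; see Appendix~\ref{app:converse}. The mechanism is that dependences in different strata join to form a cycle. \citet{jia2018} discovered it for the product of two processes, and the step from (c) to (a) extends their argument.

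\section{Dependent conditional randomization tests}\label{sec:dep}

The constant $C$ is supermultiplicative over strata, as one sees by multiplying e-values. By Theorems~\ref{thm:main} and~\ref{thm:converse}, it grows exponentially with $n$ unless the tests are sequential. A bound that is uniform in $n$ should therefore discount the exponents in \eqref{eq:near}. Let $\Lambda$ be the set of $w\in[0,\infty)^K$ such that
\begin{equation}\label{eq:Lambda}
\PP(P_1\le\alpha_1,\dots,P_K\le\alpha_K)\le\prod_k\alpha_k^{w_k}
\end{equation}
for every number of strata, all statistics and all $\alpha\in(0,1]^K$. For a distribution $Q$ on $\mathcal Z^n$, put
\[
D(Q)=\EE_Q\log\frac{Q}{\pi^n},\qquad
D_k(Q)=\EE_Q\log\frac{Q(V_k\mid G_k)}{\pi^n(V_k\mid G_k)} .
\]
Here $D(Q)$ is the information in the whole experiment for distinguishing $Q$ from the design, and $D_k(Q)$ is the part available to test $k$.

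\begin{theorem}\label{thm:exponents}
For $w\in[0,\infty)^K$, the following are equivalent, with the convention $0^0=1$.
\begin{enumerate}[label=(\alph*)]
\item $w\in\Lambda$.
\item $\sum_kw_kD_k(Q)\le D(Q)$ for every $n$ and every $Q$ on $\mathcal Z^n$.
\item $\EE\prod_ke_k^{w_k}\le1$ for every $n$ and all conditional e-values $e_1,\dots,e_K$.
\end{enumerate}
\end{theorem}

The equivalence of (b) and (c) is a conditional form of the duality of \citet{carlen2009}. By (b), $\Lambda$ is closed and convex. By Theorem~\ref{thm:converse}, it contains the indicator vector of $J$ if and only if the tests in $J$ are sequential.

Each nonzero $w\in\Lambda$ yields a version of Fisher's method. Let $b=\sum_kw_k$ and $x>b$. Applying (c) to $e_k=(1-\lambda)P_k^{-\lambda}$ with $\lambda=1-b/x$, and using Markov's inequality, we get
\begin{equation}\label{eq:fisher}
\PP\Big(-\sum_kw_k\log P_k\ge x\Big)\le(x/b)^b\exp(b-x).
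\end{equation}
For integer $b$, this is the Chernoff bound for $b$ independent p-values.

\section{Example 1: Control cohorts in stepped-wedge trials}\label{sec:swd}

We return to Example~\ref{ex:swd}. There are $N$ units and $\tau$ periods. The cross-over times $Z_1,\dots,Z_N$ are completely randomized, with $N_t\ge1$ units crossing over at time $t$. Fix a lag $l\ge0$. For each $t$, choose a set of control times $\cB_t\subseteq\{t+l+1,\dots,\tau\}$, and let $M_t=\sum_{u\in\cB_t}N_u$. If $\cB_t$ is nonempty, test $t$ is the two-sample permutation test with
\[
G_t=\{i:Z_i\in\{t\}\cup\cB_t\},\qquad V_t=(G_t,\{i:Z_i=t\}).
\]
If $\cB_t$ is empty, there is no test at time $t$. The choice made by \citet{zhang2025} is
\[
\cB_t^\circ=\{t+(l+1),\,t+2(l+1),\dots\}\cap[\tau].
\]

\begin{proposition}\label{prop:swd}
The ordinary p-values are nearly independent for all statistics if and only if
\begin{equation}\label{eq:laminar}
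\text{for all }t<s,\text{ the set }\{s\}\cup\cB_s\text{ is contained in }\cB_t\text{ or disjoint from }\cB_t .
\end{equation}
Among all choices satisfying \eqref{eq:laminar}, $(\cB_t^\circ)$ maximizes $\sum_t\varphi(|\cB_t|)$ for every nondecreasing concave function $\varphi$.
\end{proposition}

With equal cohort sizes, $\varphi(x)=N_1x/(1+x)$ gives the sum of the effective sample sizes $(N_t^{-1}+M_t^{-1})^{-1}$. In this sense the selection of Zhang and Zhao is optimal among cohort comparisons.

Using all eligible controls violates \eqref{eq:laminar} whenever $l\ge1$ and $\tau\ge l+3$. The failure can occur for ordinary statistics. Take $l=1$, $\tau=4$, one unit per cohort, and the difference in means. Let the outcomes be distinct across units, constant in time and unaffected by treatment, and let $y_t$ be the outcome in cohort $t$. Then
\[
\PP(P_1\le\tfrac13,\ P_2\le\tfrac12)=\PP(y_1<y_3,\ y_1<y_4,\ y_2<y_4)=\tfrac5{24}>\tfrac16 .
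\]

\section{Example 2: Overlapping tests for spillover effects}\label{sec:spill}

We now turn to Example~\ref{ex:spill}. Let $X_1,\dots,X_K$ be the assignments of $K$ disjoint groups of units. Assume they are independent and nonconstant, as in a Bernoulli design. Test $k$ re-randomizes $X_k$. Its statistic may also depend on the groups in a set $\cN_k\subseteq[K]\setminus\{k\}$, which it holds fixed. Thus $G_k=X_{\cN_k}$ and $V_k=(X_k,X_{\cN_k})$. Let $\Gamma$ be the directed graph with an arc $k\to j$ whenever $j\in\cN_k$.

If $\Gamma$ is acyclic, the tests are sequential. Otherwise they are not even orthogonal in one stratum. Indeed, take nonzero centred functions $\psi_k(X_k)$ and put $f_k=\psi_k\psi_j$ for each arc $k\to j$ of a directed cycle. The product of these contrasts has positive mean.

To describe $\Lambda$ we need some notions from coding theory \citep{birk1998,blasiak2010}. An \emph{index code} for $\Gamma$ is a map $c:[m_1]\times\dots\times[m_K]\to[M]$ such that each $x_k$ can be recovered from $c(x)$ and $x_{\cN_k}$. The \emph{capacity region} $\cC(\Gamma)$ is the closure of the set of $R\in[0,\infty)^K$ for which some code with $M\ge2$ has $R_k\le\log m_k/\log M$ for all $k$. The \emph{broadcast rate} $\beta(\Gamma)$ is the infimum of $\log M/\log m$ over codes with $m_1=\dots=m_K=m\ge2$.

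\begin{theorem}\label{thm:index}
Whatever the distributions of $X_1,\dots,X_K$,
\begin{equation}\label{eq:polar}
\Lambda=\Big\{w\in[0,\infty)^K:\ \sum_kw_kR_k\le1\text{ for all }R\in\cC(\Gamma)\Big\}.
\end{equation}
Conversely, $\Lambda$ determines $\cC(\Gamma)$. Moreover, $\max_{w\in\Lambda}\sum_kw_k=\beta(\Gamma)$ and
\[
\PP(P_1\le\alpha,\dots,P_K\le\alpha)\le\alpha^{\beta(\Gamma)} .
\]
No larger exponent is valid for all numbers of strata, all statistics and all $\alpha$.
\end{theorem}

So $\beta(\Gamma)$ is the effective number of independent tests. The correspondence between index codes and guessing games on graphs is due to \citet{riis2007} and \citet{alon2008}; see also \citet{arbabjolfaei2015}. Our proof uses the covering argument from that literature. The additional step is a subsampling argument that handles arbitrary distributions and rejection regions.

Suppose $\Gamma$ is symmetric and is a perfect graph, for instance an interval graph. Then $\Lambda$ consists of the $w\ge0$ whose sum over every clique is at most one. These constraints are necessary, because one parity bit is a code for a clique. They are sufficient because, for a perfect graph, they define the convex hull of the indicator vectors of stable sets \citep{chvatal1975}, and stable sets are sequential subfamilies.

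In general one can do better than averaging sequential subfamilies. Take five groups in a ring, with each test holding its two neighbours fixed. A sequential subfamily has at most two tests, but $\beta=5/2$ for the five-cycle \citep{blasiak2010}. By symmetry and convexity, the probability that all five tests reject is at most $(\alpha_1\cdots\alpha_5)^{1/2}$, and \eqref{eq:fisher} holds with $w_k=1/2$.

\section{Discussion}

We have replaced the known sufficient conditions for independent CRTs by an exact one, and shown that the sequential construction is the only one that is stable under stratification. The upper bounds carry over to any p-values that are at least as large as ours. This includes the worst-case p-values of a sensitivity analysis, provided our conditions hold under the true assignment distribution.

Our necessity statements concern guarantees over all statistics. A particular statistic, with particular outcomes, may give nearly independent p-values for reasons that orthogonality does not detect. It would be useful to have a comparable theory for restricted classes such as linear rank statistics.

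Two computational limits remain. The criterion $\Delta=0$ is polynomial in $|\mathcal Z|$, which is usually exponential in the number of units, so structural arguments like those in Sections~\ref{sec:swd} and~\ref{sec:spill} are still needed. Also, Theorem~\ref{thm:exponents} involves every $n$, and we have no finite formula for $\Lambda$ in general. By Theorem~\ref{thm:index}, such a formula would determine the capacity region of index coding for every directed graph.

\appendix

\section{Technical proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:hard}}

By Lemma~\ref{lem:basic}, statement (f) fails if and only if there are events $A_k$, determined by $V_k$, with
\[
\PP\Big(\bigcap_kA_k\Big)>\prod_k\max_g\PP(A_k\mid G_k=g).
\]
This can be checked in polynomial time, so the problem is in coNP.

It is NP-complete to decide whether a simple graph has a cut with more than $\theta$ edges, given the graph and an integer $\theta\ge1$ \citep{garey1976}. Let the graph have $m$ vertices and Laplacian $L$, so that $|L_{ij}|<m$. Put $\gamma=(1+4\theta/m^3)^{-1}$. The assignment takes a special value $*$ with probability $1-\gamma$, and otherwise
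\[
\pi(i,j,a,b)=\frac{\gamma}{4m^2}\Big(1+\frac{abL_{ij}}m\Big),\qquad i,j\in[m],\quad a,b\in\{-1,1\}.
\]
Let $G_1=i$, $V_1=(i,a)$, $G_2=j$ and $V_2=(j,b)$, with all four equal to $*$ when $Z=*$.

Given $G_1=i$, the sign $a$ is uniform, and likewise for $b$ given $G_2=j$. So each p-value is $1/2$ or $1$, and only the levels $\alpha_1=\alpha_2=1/2$ need to be checked. The maximal rejection events are $\{a=x_i\}$ and $\{b=y_j\}$ for $x,y\in\{-1,1\}^m$. Their intersection has probability $\gamma(1+x^\top Ly/m^3)/4$. Since $L$ is positive semidefinite, $\max_{x,y}x^\top Ly=\max_xx^\top Lx$, which is four times the size of a maximum cut. Hence (f) holds if and only if no cut has more than $\theta$ edges.

Finally, the contrasts $a1\{G_1=i\}$ and $b1\{G_2=j\}$ have inner product $\gamma L_{ij}/m^3$. A graph with at least one edge and a large $\theta$ therefore gives (f) without (a). \qed

\subsection{Proof of Proposition~\ref{prop:adaptive}}

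(i) For $f_k\in\cH_k$ and real numbers $\lambda_k$, the partial products of $1+\lambda_{\rho(i)}f_{\rho(i)}$ form a martingale. Thus $\EE\prod_k(1+\lambda_kf_k)=1$ for all $\lambda$. Comparing coefficients gives \eqref{eq:orth}.

(ii) Put $r(a,b)=\PP(V_1=a,V_2=b)/\{\PP(V_1=a)\PP(V_2=b)\}$. Fix values $g_1,g_2$ of $G_1,G_2$. If $a,a_0$ are compatible with $g_1$, then
\[
\frac{1\{V_1=a\}}{\PP(V_1=a)}-\frac{1\{V_1=a_0\}}{\PP(V_1=a_0)}\in\cH_1,
\]
and similarly for $b,b_0$ compatible with $g_2$. Orthogonality gives
\[
r(a,b)=r(a,b_0)+\{r(a_0,b)-r(a_0,b_0)\}.
\]
Choose $(a_0,b_0)$ to minimize $r$ over the pairs compatible with $(g_1,g_2)$. Then $r(a,b)=x(a,g_2)+y(g_1,b)$ with $x,y\ge0$. Given $Z$, draw $O=1$ with probability $x/r$, and $O=2$ otherwise. We obtain
\[
\PP(V_1=a,V_2=b,O=1)=\PP(V_1=a)\,\PP(V_2=b)\,x(a,g_2).
\]
So $V_2$ has law $q_2$ given $O=1$, $V_1$ and $G_2$. It then has this law given $O=1$ and $G_2$. As it also has this law given $G_2$ alone, it has it given $O=2$ and $G_2$. The same statements hold with the two tests exchanged. Now take $\rho(1)=O$ and
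\[
\cF_0=\sigma(O,G_O),\qquad\cF_1=\sigma(O,V_O,G_{3-O}),\qquad\cF_2=\sigma(O,V_1,V_2).
\]

(iii) Let $\epsilon_k=2X_k-1$. The space $\cH_k$ is spanned by $\epsilon_k$ and $\epsilon_kG_k$, and $G_jG_k=0$ for $j\ne k$. A nonzero product of these spanning contrasts is therefore $\prod_{k\in J}\epsilon_k$, possibly multiplied by one $G_j$ with $j\in J$. Since $G_j$ does not involve $X_j$, the product has mean zero. This proves orthogonality.

Suppose the tests were adaptively sequential. Then $X_{\rho(i)}$ would be a fair coin given $\cF_{i-1}$. By iterated conditioning, $(X_1,X_2,X_3)$ would be uniform given $\cF_0$. Hence $\PP(G_k=1\mid\cF_0)=1/4$ for each $k$. This contradicts the $\cF_0$-measurability of $\rho(1)$ and $G_{\rho(1)}$. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

The conditional independences in Definition~\ref{def:seq} are preserved by taking independent copies. So (a) implies (b) by Proposition~\ref{prop:adaptive}(i). Statement (b) implies (c), and it implies (d) by Theorem~\ref{thm:main}. Clearly (d) implies (e).

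\emph{(c) implies (a).} Say that $k\in J$ \emph{can be last in $J$} if $V_k$ is independent of $(V_j)_{j\in J\setminus\{k\}}$ given $G_k$. If every nonempty $J$ has such an element, removing these elements one at a time from $[K]$ produces a sequential order in reverse. So if (a) fails, some nonempty $J$ has no such element.

For each $k\in J$ we can then choose values $(v_j)_{j\in J}$ that witness the failure of conditional independence. Put
\[
\psi_{kk}=1\{V_k=v_k\}-\PP(V_k=v_k\mid G_k),\qquad\psi_{kj}=1\{V_j=v_j\}\quad(j\in J\setminus\{k\}).
\]
Then $\psi_{kk}\in\cH_k$ and $\EE\prod_{j\in J}\psi_{kj}\ne0$. Assign stratum $k$ to this witness, and define
\[
F_j=\prod_{k\in J}\psi_{kj}(Z^{(k)}),\qquad j\in J.
\]
The function $F_j$ depends only on the data of test $j$. Given the values of $G_j$ in all strata, its factors are independent, and the one with $k=j$ has mean zero. Hence $F_j$ is a contrast in the experiment with $K$ strata. But
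\[
\EE\prod_{j\in J}F_j=\prod_{k\in J}\EE\prod_{j\in J}\psi_{kj}\ne0,
\]
so (c) fails.

\emph{(e) implies (c).} Suppose (c) fails, and fix any $\alpha\in(0,1)^K$. Choose an inclusion-minimal $J$ and contrasts $F_k$ on the first $K$ strata with $\EE\prod_{k\in J}F_k>0$. Put $\phi_k=\alpha_k+\epsilon F_k$ for $k\in J$ and $\phi_k=\alpha_k$ otherwise, with $\epsilon>0$ so small that $0\le\phi_k\le1$. Then $\EE(\phi_k\mid G_k)=\alpha_k$ and, by minimality, $\EE\prod_k\phi_k>\prod_k\alpha_k$.

We use further strata to turn the $\phi_k$ into nonrandomized tests. For $n\ge K+Km$, take $K$ disjoint batches of $m$ new strata. Let $\eta_k$ be the ordinary p-value of test $k$ on batch $k$, for a statistic that is injective in the data of that test. It exceeds its randomized version by at most the product of $q_k(V_k)$ over the batch. The mean of that product is $\{\EE q_k(V_k)\}^m$, which tends to zero because the test is not degenerate. So $\eta_k$ converges in distribution to a uniform variable as $m\to\infty$. The $\eta_k$ are independent of each other and of the first $K$ strata.

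Let $A_k=\{\eta_k\le\phi_k\}$, an event determined by the data of test $k$. Condition on the values of $G_k$ in all strata and on the first $K$ strata. Lemma~\ref{lem:basic}(i) bounds the conditional probability of $A_k$ by $\phi_k$, so $\PP(A_k\mid G_k)\le\alpha_k$. By dominated convergence, $\PP(\bigcap_kA_k)\to\EE\prod_k\phi_k>\prod_k\alpha_k$. By Lemma~\ref{lem:basic}(ii), the inequality at $\alpha$ fails for all large $n$. Thus (e) fails.

\emph{Fewer strata do not suffice.} Let $O$ be uniform on $[K]$, and let $X_1,\dots,X_K$ be fair signs, all independent. With indices modulo $K$, put
\[
G_k=(O,\ X_{k-1}1\{O=k\}),\qquad V_k=(G_k,X_k).
\]
No $k$ can be last in $[K]$: on $\{O=k+1\}$, the data $V_{k+1}$ reveal $X_k$, whereas $G_k$ does not. So the tests are not sequential.

With $n<K$ strata, some index $k_0$ differs from every $O^{(s)}$. Reveal all the $O^{(s)}$, and then the signs in the order $k_0,k_0+1,\dots,k_0+K-1$. This shows that the tests are adaptively sequential, and hence orthogonal.

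In one stratum, the conditioning sets of this example are nested. Given the conditioning statistics, each $T_k$ is a function of $X_k$ alone. Hence the example satisfies the hypotheses of Corollary~\ref{cor:zz} for all statistics. \qed

\subsection{Proof of Theorem~\ref{thm:exponents}}

For $Q$ on $\mathcal Z^n$, let $\ell_k=Q(V_k\mid G_k)/\pi^n(V_k\mid G_k)$, set to zero on conditioning sets of $Q$-probability zero. This is a conditional e-value, and $\EE_Q\log\ell_k=D_k(Q)$.

\emph{(a) implies (b).} Fix $\delta>0$ and view $nm$ strata as $m$ batches of $n$. Let $A_k$ be the event that the product of $\ell_k$ over the batches is at least $\exp[m\{D_k(Q)-\delta\}]$. By Markov's inequality, $\PP(A_k\mid G_k)\le\exp[-m\{D_k(Q)-\delta\}]$. Lemma~\ref{lem:basic}(ii) and (a), with levels truncated at one, give
\[
\PP\Big(\bigcap_kA_k\Big)\le\exp\Big[-m\sum_kw_k\{D_k(Q)-\delta\}\Big].
\]
Under $Q^m$, the law of large numbers shows that, with probability tending to one, every $A_k$ occurs and $Q^m/\pi^{nm}\le\exp[m\{D(Q)+\delta\}]$. Hence
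\[
\PP\Big(\bigcap_kA_k\Big)\ge\{1-o(1)\}\exp[-m\{D(Q)+\delta\}].
\]
Let $m\to\infty$ and then $\delta\to0$.

\emph{(b) implies (c).} Omit the indices with $w_k=0$, and assume $z=\EE\prod_ke_k^{w_k}>0$. Let $Q=z^{-1}\pi^n\prod_ke_k^{w_k}$. Jensen's inequality gives
\[
\EE_Q\log(e_k/\ell_k)\le\log\EE_Q(e_k/\ell_k)\le\log\EE_Q\{\EE_{\pi^n}(e_k\mid G_k)\}\le0 .
\]
Therefore $\log z=\sum_kw_k\EE_Q\log e_k-D(Q)\le\sum_kw_kD_k(Q)-D(Q)\le0$.

\emph{(c) implies (a).} Take $e_k=1\{P_k\le\alpha_k\}/\alpha_k$. \qed

\subsection{Proof of Proposition~\ref{prop:swd}}

Suppose \eqref{eq:laminar} holds. For $t<s$, the units in $G_s$ are either all controls in test $t$ or all unused by it. So the data of all earlier tests are determined by $G_s$ and the cross-over times of the units outside $G_s$. Given that information, cohort $s$ is a uniform subset of $G_s$ of size $N_s$. The tests are therefore sequential, and hence nearly independent.

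Conversely, the tests are balanced, so near independence for all statistics implies orthogonality by Theorem~\ref{thm:main}. Condition \eqref{eq:laminar} is automatic if $\cB_t$ or $\cB_s$ is empty. Otherwise consider the contrast
\[
f_t=\frac{1\{Z_1=t\}}{N_t}-\frac{1\{Z_1\in\cB_t\}}{M_t}\in\cH_t
\]
and the corresponding $f_s$. Since $\PP(Z_1=u)=N_u/N$, for $t<s$ we have
\[
\EE(f_tf_s)=\frac1{NM_t}\Big(\frac1{M_s}\sum_{u\in\cB_t\cap\cB_s}N_u-1\{s\in\cB_t\}\Big).
\]
This vanishes exactly when \eqref{eq:laminar} holds for the pair $t,s$.

For optimality, split $[\tau]$ into consecutive windows $I=\{a,\dots,\min(a+l,\tau)\}$. If $t<s$ lie in one window, then $s\notin\cB_t$. By \eqref{eq:laminar}, the sets $\{t\}\cup\cB_t$ with $t\in I$ are disjoint subsets of $\{a,\dots,\tau\}$. Hence
\[
\sum_{t\in I}(1+|\cB_t|)\le\tau-a+1 .
\]
For $(\cB_t^\circ)$ these sets are the residue classes modulo $l+1$ in $\{a,\dots,\tau\}$. So equality holds, and their sizes differ by at most one. Among nonnegative integer vectors obeying the displayed bound, such a vector maximizes $\sum_{t\in I}\varphi(|\cB_t|)$, because $\varphi$ is nondecreasing and concave. Summing over the windows completes the proof. \qed

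\subsection{Proof of Theorem~\ref{thm:index}}

A code with $M=1$ has every $m_k=1$. Thus $w\ge0$ belongs to the right side of \eqref{eq:polar} if and only if
\begin{equation}\label{eq:codes}
\prod_km_k^{w_k}\le M\quad\text{for every index code.}
\end{equation}

\emph{Necessity of \eqref{eq:codes}.} Let $w\in\Lambda$ and fix a code $c$. Some symbol $c_0$ is the image of at least a fraction $1/M$ of the inputs. The largest atom of $n$ independent copies of $X_k$ tends to zero. So there is a function $u_k$ of these copies with $\PP(u_k=y)=1/m_k+o(1)$ for every $y\in[m_k]$.

Let $A_k$ be the event that $u_k$ equals the value decoded from $c_0$ and $u_{\cN_k}$, where the decoder is extended arbitrarily to all arguments. Then $\PP(A_k\mid G_k)\le1/m_k+o(1)$. Also $\bigcap_kA_k$ contains $\{c(u)=c_0\}$, whose probability is at least $1/M-o(1)$. Lemma~\ref{lem:basic}(ii) and \eqref{eq:Lambda} give $1/M\le\prod_km_k^{-w_k}$ in the limit.

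\emph{Sufficiency of \eqref{eq:codes}.} Let $X_1,\dots,X_K$ be any independent finite-valued variables, which covers any number of strata. Let $A_k$ be an event determined by $(X_k,X_{\cN_k})$ with $\PP(A_k\mid X_{\cN_k})\le\alpha_k$, and suppose $p=\PP(\bigcap_kA_k)>0$. We must show that $p\le\prod_k\alpha_k^{w_k}$.

Put $m_k=\lfloor1/\alpha_k\rfloor\ge1/(2\alpha_k)$. For each $k$, draw $m_k$ independent copies of $X_k$, indexed by $\mathbb Z_{m_k}$. Each $x$ in the group $\Omega=\prod_k\mathbb Z_{m_k}$ selects one copy of every variable. Call $x$ \emph{good} if the selected copies satisfy every $A_k$ and if, for each $k$, replacing the selected copy of $X_k$ by any other copy makes $A_k$ fail. Given the selected copies, the other copies are independent, and each satisfies the relevant $A_k$ with probability at most $\alpha_k\le1/m_k$. Hence
\[
\PP(x\text{ is good})\ge p\prod_k(1-1/m_k)^{m_k-1}\ge p\exp(-K).
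\]
Fix a realization in which the set $S$ of good points has density $d\ge p\exp(-K)$ in $\Omega$. If two good points agree on $\cN_k$, they agree in coordinate $k$, since otherwise one would provide a forbidden replacement for the other. Every translate of $S$ has the same property.

Let $M=\lfloor d^{-1}\log|\Omega|\rfloor+1$. The expected number of points missed by $M$ independent uniform translates of $S$ is $|\Omega|(1-d)^M<1$. So some $M$ translates cover $\Omega$. Mapping $x$ to the first translate that contains it gives an index code. Since $M\le d^{-1}(1+\log|\Omega|)$, condition \eqref{eq:codes} yields
\[
p\le\exp(K)\,2^{\sum_kw_k}\Big(1+\sum_k\log\frac1{\alpha_k}\Big)\prod_k\alpha_k^{w_k}.
\]
Now apply this inequality to $r$ independent copies of the experiment and the events that $A_k$ occurs in every copy. This replaces $p$ by $p^r$ and $\alpha_k$ by $\alpha_k^r$. Taking $r$th roots and letting $r\to\infty$ gives $p\le\prod_k\alpha_k^{w_k}$. With $A_k=\{P_k\le\alpha_k\}$, this proves \eqref{eq:polar}.

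\emph{The remaining claims.} The set $\cC(\Gamma)$ is compact because $m_k\le M$, and it is closed under lowering coordinates. It is convex, as one sees by concatenating two codes in varying proportions. By the separating hyperplane theorem and \eqref{eq:polar},
\[
\cC(\Gamma)=\Big\{R\ge0:\sum_kw_kR_k\le1\text{ for all }w\in\Lambda\Big\}.
\]
Restricting all alphabets of a code to the size of the smallest shows that the largest $r$ with $(r,\dots,r)\in\cC(\Gamma)$ is $1/\beta(\Gamma)$. Hence $\max_{w\in\Lambda}\sum_kw_k=\beta(\Gamma)$, and \eqref{eq:Lambda} gives the bound $\alpha^{\beta(\Gamma)}$.

Finally, suppose an exponent $b$ is valid at all common levels $\alpha$. The necessity argument, applied to codes with $m_1=\dots=m_K=m$, gives $m^b\le M$. Therefore $b\le\beta(\Gamma)$. \qed

\end{document}
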